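\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sub}[1]{\langle #1\rangle}

\title{A Short Proof of the Characterization\\ of $n$-Ary Quasigroups of Order $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov and Potapov proved that an $n$-ary quasigroup of order $4$ is either permutably reducible or semilinear. We give a short self-contained proof, with no induction on the arity and no exhaustive search. Each two-dimensional face of the value array receives one of four colors. A largest complete bipartite graph of one nonzero color on the set of arguments then shows how to split the quasigroup.
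\end{abstract}

\section{Introduction}

An $n$-ary quasigroup of order $q$ is an operation $f:\Sigma^n\to\Sigma$ on a $q$-element set that becomes a permutation whenever all arguments but one are fixed. Its table is a latin $n$-cube, and its graph is an MDS code of length $n+1$ with distance $2$. For $q\le 3$ and given $n$, all such operations are isotopic (see \cite{LM}). For $q=4$, their number is doubly exponential in $n$ \cite{PK06}, and they occur in the description of binary $1$-perfect codes of small rank \cite{AHS}. Nevertheless, they have a complete description, due to Krotov and Potapov \cite{KP09}: each of them is a composition of quasigroups of smaller arities or is semilinear. Up to isotopy, the semilinear ones are parametrized by Boolean functions.

The proof in \cite{KP09}, the only one known to us, is an induction on $n$ whose base, $n\le4$, is checked by exhaustion. The induction step has four cases, according to the largest arity of an irreducible retract. Two cases are treated in \cite{KP09}, one is the main theorem of \cite{Kro:red}, and one is \cite[Lemma~4]{PK06}; the paper \cite{PK06} in turn relies on \cite{Kro:dec}. One of the cases was later extended to all orders \cite{KP11}. An obstacle to a simpler induction of this kind is that an irreducible $n$-quasigroup need not have an irreducible $(n-1)$-ary retract \cite{Kro:irr}.

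In this paper, we prove the theorem directly, for all $n$ at once. The only objects we have to list are the four reduced latin squares of order $4$, and no result of the papers above is assumed.

Two ingredients come from earlier work. The first is the coloring of pairs of arguments by the four reduced latin squares. It is introduced in \cite[\S4]{KP09} at a single point of $\Sigma^n$, for quasigroups whose $3$- and $4$-ary retracts are reducible. The second is Krotov's theory of the connected components of double-MDS-codes \cite{Kro:dec}. Our Lemma~\ref{l:chains}, the involutions in its proof, and the passage from Lemma~\ref{l:cut} to the theorem are a condensed form of his arguments.

What is new is the direct proof of Lemma~\ref{l:cut}. We consider the colorings at all points together, determine how they change from a point to a neighbor (Proposition~\ref{p:cube}), and make one extremal choice. This choice is in the spirit of Gallai's theorem on colorings without three-colored triangles \cite{Gallai} and Seinsche's theorem on graphs without an induced four-vertex path \cite{Seinsche}, although neither theorem is used.

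The notation is set up in \S\ref{s:def}. In \S\ref{s:main}, the theorem is deduced from Lemmas~\ref{l:chains} and~\ref{l:cut}, which are proved in \S\ref{s:chains} and \S\ref{s:cut}.

\section{Main definitions}\label{s:def}

We identify $\Sigma=\{0,1,2,3\}$ with the vector space $\mathbb F_2^2$ by binary expansion; $+$ always denotes addition in $\Sigma$ or in $\mathbb F_2$. Put $\sub a=\{0,a\}$. Define $\omega(u,v)\in\mathbb F_2$ to be $1$ if $u$ and $v$ are distinct and nonzero, and $0$ otherwise. This is the determinant of $u$ and $v$, so $\omega$ is bilinear. Put $l(v)=\omega(1,v)$; thus $l(0)=l(1)=0$ and $l(2)=l(3)=1$.

An \emph{$i$-line} (an \emph{$ij$-plane}) is a subset of $\Sigma^n$ obtained by fixing all coordinates except the $i$th (except the $i$th and the $j$th). A \emph{rectangle} is a set of four points of a plane that lie in two of its rows and two of its columns.

\begin{definition}
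A map $f:\Sigma^n\to\Sigma$ is an \emph{$n$-quasigroup} (of order $4$) if it is bijective on every line. Two $n$-quasigroups $f$ and $g$ are \emph{isotopic} if $\tau_0f(x_1,\dots,x_n)\equiv g(\tau_1x_1,\dots,\tau_nx_n)$ for some permutations $\tau_0,\dots,\tau_n$ of $\Sigma$.
\end{definition}

\begin{definition}
An $n$-quasigroup $f$ is \emph{permutably reducible} if its arguments can be divided into groups $\bar y$ and $\bar z$, where $\bar y$ contains at least $2$ and at most $n-1$ arguments, so that $f(\bar y,\bar z)\equiv h(g(\bar y),\bar z)$ for some quasigroups $g$ and $h$.
\end{definition}

\begin{definition}
An $n$-quasigroup is \emph{semilinear} if it is isotopic to an $n$-quasigroup $g$ with $l(g(x_1,\dots,x_n))\equiv l(x_1)+\dots+l(x_n)$.
\end{definition}

Let $f$ be an $n$-quasigroup. There are $4\cdot 6=24$ invertible affine maps of $\Sigma$, so every permutation of $\Sigma$ is affine. Hence, for each point $\bar x$ and each $i$, there is an invertible linear map $D_i(\bar x)$ of $\Sigma$ such that adding $u$ to the $i$th coordinate of $\bar x$ adds $D_i(\bar x)u$ to $f(\bar x)$. We parametrize the $ij$-plane through $\bar x$ as follows: $\bar x^{ij}[u,v]$ is the point obtained from $\bar x$ by adding $D_i(\bar x)^{-1}u$ to the $i$th coordinate and $D_j(\bar x)^{-1}v$ to the $j$th.

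\begin{proposition}\label{p:plane}
For every $\bar x$ and $i\ne j$, there is $c\in\Sigma$ such that
\begin{equation}\label{eq:plane}
f(\bar x^{ij}[u,v])\equiv f(\bar x)+u+v+\omega(c,u)\,\omega(c,v)\,c .
\end{equation}
The sums of $f$ over the rectangles of this plane form the set $\sub c$. In particular, $c$ depends only on the plane.
\end{proposition}

\begin{proof}
The table of $f(\bar x^{ij}[u,v])+f(\bar x)$ is a latin square whose first row and first column are $0123$. There are four such squares: the second row is $1032$, $1230$, or $1302$, and these have two, one, and one completions. On the other hand, for each $c$, the table of $u+v+\omega(c,u)\omega(c,v)c$ is such a square. Its sum over the rectangle $\{u,u'\}\times\{v,v'\}$ is $\omega(c,u+u')\,\omega(c,v+v')\,c$, and these sums form the set $\sub c$. So the four values of $c$ give four different squares, which are all of them.
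\end{proof}

\begin{definition}
The element $c$ in \eqref{eq:plane} is the \emph{color} of the plane. We denote it by $c_{ij}(\bar x)=c_{ji}(\bar x)$; it does not depend on $x_i$ or $x_j$.
\end{definition}

For nonzero $a\in\Sigma$, put $\varphi_a(\bar x)=\omega(a,f(\bar x))$. This function takes each of the values $0$, $1$ twice on every line.

\begin{definition}
Two distinct points of a line are \emph{$a$-adjacent} if $\varphi_a$ has the same value at them; equivalently, if the values of $f$ at them differ by $a$. The connected components of the resulting graph on $\Sigma^n$ are the \emph{$a$-chains} of $f$.
\end{definition}

Thus, every point has exactly one $a$-neighbor in each direction. The $a$-chains are Kempe chains of $f$, viewed as a proper coloring of the Hamming graph.

\begin{definition}
The graph $G_a(f)$ has the vertices $1,\dots,n$, and $i$ is joined to $j$ if some $ij$-plane has a color outside $\sub a$.
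\end{definition}

By Proposition~\ref{p:plane}, the color of a plane belongs to $\sub a$ if and only if $\varphi_a$ sums to $0$ over every rectangle of that plane. So both $G_a(f)$ and the $a$-adjacency are determined by $\varphi_a$, and they do not change when a constant is added to $\varphi_a$.

\section{Main result}\label{s:main}

\begin{theorem}[Krotov and Potapov \cite{KP09}]\label{th:main}
If $f$ is an $n$-quasigroup of order $4$, then $f$ is permutably reducible or semilinear.
\end{theorem}

The proof rests on two lemmas, in which $f$ is an arbitrary $n$-quasigroup of order $4$.

\begin{lemma}[cf.\ \cite{Kro:dec}]\label{l:chains}
If $G_a(f)$ is connected, then each of the two level sets of $\varphi_a$ is a single $a$-chain.
\end{lemma}

\begin{lemma}\label{l:cut}
If $n\ge2$, then $G_a(f)$ is disconnected for some nonzero $a\in\Sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
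The case $n=1$ is trivial. For $n\ge2$, take $a$ from Lemma~\ref{l:cut}, and let $K_1,\dots,K_m$, $m\ge2$, be the components of $G_a(f)$. If $i$ and $j$ lie in different components, then $\varphi_a$ sums to $0$ over all rectangles of all $ij$-planes. In other words, the increment of $\varphi_a$ under a change of $x_i$ does not depend on $x_j$. Passing from $\bar 0$ to $\bar x$ one coordinate at a time, we obtain
\begin{equation}\label{eq:sum}
\varphi_a(\bar x)\equiv\psi_1(\bar x_{K_1})+\dots+\psi_m(\bar x_{K_m})
\end{equation}
for some functions $\psi_s$, where $\bar x_K$ is the group of arguments with indices in $K$.

\emph{Case} 1: all components are single vertices. Then $\varphi_a(\bar x)\equiv\psi_1(x_1)+\dots+\psi_n(x_n)$, and each $\psi_i$ takes both values twice. Choose permutations $\tau_0,\dots,\tau_n$ of $\Sigma$ with $l(\tau_0v)\equiv\omega(a,v)$ and $l(\tau_iv)\equiv\psi_i(v)$. This isotopy shows that $f$ is semilinear.

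\emph{Case} 2: some component, say $K_1$, has at least two vertices. Let $\bar y=\bar x_{K_1}$, let $\bar z$ be the nonempty group of the remaining arguments, and put $g_{\bar z}(\bar y)=f(\bar y,\bar z)$. By \eqref{eq:sum}, the function $\omega(a,g_{\bar z}(\bar y))$ equals $\psi_1(\bar y)$ up to an additive constant. So all the quasigroups $g_{\bar z}$ have the same $a$-adjacency, and each $G_a(g_{\bar z})$ is the connected subgraph of $G_a(f)$ induced by $K_1$.

By Lemma~\ref{l:chains}, two points $\bar y$, $\bar y'$ with $g_{\bar z}(\bar y)=g_{\bar z}(\bar y')$ lie in one $a$-chain. Each step in a chain adds $a$ to the value of $g_{\bar z}$. Hence $g_{\bar z}(\bar y)=g_{\bar z}(\bar y')$ if and only if $\bar y$ and $\bar y'$ are joined by a walk of even length. This condition does not involve $\bar z$, so
\[
f(\bar y,\bar z)\equiv h(g_{\bar 0}(\bar y),\bar z)
\]
for some function $h$. When $\bar y$ runs through a line, $g_{\bar 0}(\bar y)$ runs through $\Sigma$; therefore $h$ is a quasigroup, and $f$ is permutably reducible.
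\end{proof}

\section{Proof of Lemma~\ref{l:chains}}\label{s:chains}

Consider the $a$-adjacency within one plane. A level set of $\varphi_a$ has eight points there, each with one neighbor in its row and one in its column. So it is an $8$-cycle or a union of two $4$-cycles. A $4$-cycle is a $2\times2$ block, and one such block determines $\varphi_a$ on the whole plane. Thus, there are two types of planes:
\begin{itemize}
\item[(I)] the plane consists of four $2\times2$ blocks, on which the values of $\varphi_a$ alternate as on a chessboard;
\item[(II)] both level sets of $\varphi_a$ in the plane are $8$-cycles.
\end{itemize}
In a plane of type (I), all rectangle sums of $\varphi_a$ vanish. Hence every plane with a color outside $\sub a$ is of type (II).

Let $R$ be an $a$-chain and $\bar x\in R$. The $i$-line through $\bar x$ consists of two pairs of $a$-adjacent points. Denote by $\sigma_i(R)$ the chain containing the pair to which $\bar x$ does not belong. To see that this does not depend on $\bar x$, it suffices to compare $\bar x$ with its $a$-neighbor in a direction $j\ne i$. In the $ij$-plane through $\bar x$, the two resulting pairs lie in one block for type (I) and in one $8$-cycle for type (II), as required. So $\sigma_i$ is a well-defined involution on the set of $a$-chains.

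These involutions commute. Indeed, take an $ij$-plane through a point $\bar x\in R$. For type (I), both $\sigma_i\sigma_j$ and $\sigma_j\sigma_i$ send $R$ to the chain containing the block diagonally opposite to that of $\bar x$. For type (II), we have $\sigma_i(R)=\sigma_j(R)$, and both products fix $R$. Further, two points of an $i$-line lie in one chain or in chains interchanged by $\sigma_i$. So $\sigma_1,\dots,\sigma_n$ generate an abelian group that is transitive on the chains.

If $ij$ is an edge of $G_a(f)$, then some $ij$-plane is of type (II), and $\sigma_i$ agrees with $\sigma_j$ on some chain. By commutativity and transitivity, $\sigma_i=\sigma_j$. If $G_a(f)$ is connected, then all $\sigma_i$ coincide, and there are at most two chains. Since $\varphi_a$ is constant on each chain, they are its two level sets.\qed

\section{Proof of Lemma~\ref{l:cut}}\label{s:cut}

We need two propositions, on two and on three coordinate directions. The invertible linear maps of $\Sigma$ form the symmetric group on $\{1,2,3\}$, so each of them is even or odd. For $c\in\Sigma$, put
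\[
t_c(v)=v+\omega(c,v)\,c .
\]
Then $t_0=\Id$, and for $c\neq 0$ the map $t_c$ is the transposition that fixes $c$. Note that distinct transpositions do not commute.

\begin{proposition}\label{p:line}
Let $\bar x$ and $\bar y$ lie on one $i$-line, let $j\ne i$, and let $c=c_{ij}(\bar x)$. Then
\begin{equation}\label{eq:line}
D_j(\bar y)=t_c^{\,\omega(c,\,f(\bar x)+f(\bar y))}\,D_j(\bar x).
\end{equation}
In particular, if $D_j$ is not constant on this line, then $c\ne0$ and the following hold:
\begin{itemize}
\item[\rm(A)] $D_j$ takes two values on the line; they differ by the left factor $t_c$ and so have opposite parities;
\item[\rm(B)] each of them is taken at two points, at which the values of $f$ differ by $c$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\bar y=\bar x^{ij}[u,0]$ with $u=f(\bar x)+f(\bar y)$. Adding $D_j(\bar x)^{-1}v$ to the $j$th coordinate of $\bar y$ gives $\bar x^{ij}[u,v]$. By \eqref{eq:plane}, this changes $f$ by $v+\omega(c,u)\omega(c,v)c=t_c^{\,\omega(c,u)}(v)$.
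\end{proof}

\begin{proposition}\label{p:cube}
Let $i,j,k$ be distinct, and let $a=c_{ij}(\bar x)\ne0$, $b=c_{jk}(\bar x)$, $e=c_{ik}(\bar x)$. Let $\bar x'$ be the $a$-neighbor of $\bar x$ in direction $k$.
\begin{itemize}
\item[\rm(a)] If $b\notin\sub a$, then $e\in\{a,b\}$.
\item[\rm(b)] If $b=e\notin\sub a$, then $c_{ij}(\bar x')=a+b$. In all other cases, $c_{ij}(\bar x')=a$.
\end{itemize}
\end{proposition}

\begin{proof}
We work in the $ik$-plane through $\bar x$. Put
\begin{align*}
F(u,w)&=f(\bar x^{ik}[u,w])+f(\bar x)=u+w+\omega(e,u)\,\omega(e,w)\,e,\\
M(u,w)&=D_j(\bar x^{ik}[u,w])\,D_j(\bar x)^{-1}.
\end{align*}
A \emph{row} is obtained by fixing $w$, and a \emph{column} by fixing $u$. Let $r(w)$ be the value of $c_{ij}$ on the row $w$, and let $s(u)$ be the value of $c_{jk}$ on the column $u$. In particular, $c_{ij}(\bar x')=r(a)$. Proposition~\ref{p:line} applies to $M$ and $F$ in every row, with $c=r(w)$, and in every column, with $c=s(u)$. For the row and the column through $\bar x$, it gives
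\[
M(u,0)=t_a^{\,\omega(a,u)},\qquad M(0,w)=t_b^{\,\omega(b,w)}.
\]

\emph{Case} 1: $b\in\sub a$. Then $M(0,a)=\Id$. Choose $u\notin\sub a$ with $\omega(e,u)\,\omega(e,a)=0$: take $u=e$ if $e\notin\sub a$, and any $u\notin\sub a$ otherwise. Then $M(u,0)=t_a$ and $F(u,0)+F(u,a)=a$.

Suppose that $M(u,a)\ne t_a$. By \eqref{eq:line} in the column $u$, we have $s(u)\notin\sub a$ and $M(u,a)=t_{s(u)}t_a$. This permutation is even and differs from $M(0,a)=\Id$, contrary to (A) in the row $a$. So $M(u,a)=t_a$, and (A) in the row $a$ gives $r(a)=a$.

\emph{Case} 2: $b\notin\sub a$. Let $u\notin\sub a$ and $w\notin\sub b$, so that $M(u,0)=t_a$ and $M(0,w)=t_b$. If $M(u,w)$ were odd, then by (A) it would equal both $t_a$ and $t_b$. So it is even.

Thus, in the row $w$, the function $M$ is even at the two positions outside $\sub a$ and odd at $0$. By (A) and (B), it equals $t_b$ exactly at the positions $0$ and $a$, and
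\begin{equation}\label{eq:row}
M(u,w)=t_{r(w)}t_b,\qquad r(w)=F(0,w)+F(a,w)=a+\omega(e,a)\,\omega(e,w)\,e .
\end{equation}
The same argument in the column $u$ gives
\begin{equation}\label{eq:col}
M(u,w)=t_{s(u)}t_a,\qquad s(u)=F(u,0)+F(u,b)=b+\omega(e,u)\,\omega(e,b)\,e .
\end{equation}
If $e\in\{0,a+b\}$, then \eqref{eq:row} and \eqref{eq:col} with $u=w=a+b$ yield $t_at_b=t_bt_a$, which is false. This proves (a). Finally, \eqref{eq:row} with $w=a$ gives $r(a)=a$ if $e=a$ and $r(a)=a+b$ if $e=b$.
\end{proof}

Part (a) is a \emph{triangle rule}: if, at some point, two of the pairs $ij$, $jk$, $ik$ have different nonzero colors, then the third pair has one of these two colors.

\begin{proof}[Proof of Lemma~\ref{l:cut}]
If all planes have color $0$, then the graphs $G_a(f)$ have no edges, and we are done. So assume that a nonzero color occurs.

A \emph{biclique of color $a\ne0$ at $\bar x$} is a pair $(A,B)$ of disjoint nonempty subsets of $\{1,\dots,n\}$ such that $c_{ij}(\bar x)=a$ for all $i\in A$ and $j\in B$. Its \emph{size} is $|A|+|B|$. Let $N$ be the largest size of a biclique, over all points and all nonzero colors.

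\medskip
\emph{Claim} (*). \emph{If $(A,B)$ is a biclique of size $N$ and color $a$ at $\bar x$, then $c_{ik}(\bar x)\in\sub a$ for all $i\in A\cup B$ and $k\notin A\cup B$.}

Suppose that $c_{ik}(\bar x)=b\notin\sub a$, where, say, $i\in A$. By the triangle rule, $c_{jk}(\bar x)\in\{a,b\}$ for all $j\in B$. These colors are not all equal to $a$, since $(A\cup\{k\},B)$ is too large to be a biclique. So $c_{jk}(\bar x)=b$ for some $j\in B$. By the triangle rule again, $c_{pk}(\bar x)\in\{a,b\}$ for all $p\in A$. Thus, $A\cup B$ is divided into the sets
\[
P=\{p\in A\cup B: c_{pk}(\bar x)=a\},\qquad Q=\{q\in A\cup B: c_{qk}(\bar x)=b\},
\]
and $Q$ meets both $A$ and $B$. The set $P$ is nonempty, since otherwise $(A\cup B,\{k\})$ would be a biclique of color $b$ and size $N+1$.

Let $\bar x'$ be the $a$-neighbor of $\bar x$ in direction $k$. The pairs containing $k$ have the same colors at $\bar x'$ as at $\bar x$. We show that $c_{pq}(\bar x')=a$ for all $p\in P$ and $q\in Q$.

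If $p$ and $q$ lie on opposite sides of $(A,B)$, this follows from Proposition~\ref{p:cube}(b). If they lie on the same side, take $q'\in Q$ on the other side. By Proposition~\ref{p:cube}(b),
\[
c_{pq'}(\bar x')=a,\qquad c_{qq'}(\bar x')=a+b .
\]
The triangle rule at $\bar x'$ gives $c_{pq}(\bar x')\in\{a,a+b\}$ when applied to $p,q,q'$, and $c_{pq}(\bar x')\in\{a,b\}$ when applied to $p,q,k$. Hence $c_{pq}(\bar x')=a$.

So $(P,Q\cup\{k\})$ is a biclique of color $a$ and size $N+1$ at $\bar x'$. This contradiction proves (*).

\medskip
\emph{Claim} (**). \emph{If $(A,B)$ is a biclique of size $N$ and color $a$ at $\bar x$, then it is a biclique of color $a$ at every $a$-neighbor $\bar x'$ of $\bar x$.}

Let $\bar x'$ differ from $\bar x$ in the $k$th coordinate, and let $i\in A$, $j\in B$. If $k\in\{i,j\}$, then $c_{ij}$ does not change. Otherwise, at least one of $c_{ik}(\bar x)$, $c_{jk}(\bar x)$ belongs to $\sub a$: by the definition of a biclique if $k\in A\cup B$, and by (*) if $k\notin A\cup B$. So $c_{ij}(\bar x')=a$ by Proposition~\ref{p:cube}(b), and (**) is proved.

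\medskip
Now take a biclique $(A,B)$ of size $N$. Let $a$ be its color, and let $R$ be the $a$-chain of the point at which it occurs. By (**), it is a biclique of color $a$ at every point of $R$. Applying (*) at these points, we get
\begin{equation}\label{eq:cut}
c_{ij}(\bar y)\in\sub a\qquad\text{for all }\bar y\in R,\ i\in A,\ j\notin A .
\end{equation}
Suppose that $G_a(f)$ is connected. By Lemma~\ref{l:chains}, $R$ is a level set of $\varphi_a$, so it meets every plane. Then \eqref{eq:cut} says that $G_a(f)$ has no edge between $A$ and its complement. Both sets are nonempty, which is a contradiction.
\end{proof}

\end{document}
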